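\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=460pt,height=650pt]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Hausdorff measure of shrinking targets and dimension of recurrence on generic self-affine sets}
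\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'ar\'any and Troscheit found the Hausdorff dimension of cylindrical shrinking target sets on self-affine sets with generic translations, under a quasi-multiplicativity condition. We determine the Hausdorff measure of these sets. Below the dimension of the attractor it is zero or infinite according as the natural covering series converges or diverges. The targets are arbitrary, and our hypothesis includes both their condition and all completely reducible tuples of matrices. An example shows that no such law holds for all tuples. We also find the dimension of recurrence sets for every recurrence rate. This shows that the formula previously stated for rates below one is too large in general, even for self-similar sets.
\end{abstract}

\section{Introduction}
Two basic $\limsup$ sets are attached to a map $T$ of a metric space. A shrinking target set consists of the points $x$ for which $T^kx$ lies in a prescribed set $B_k$ infinitely often. A recurrence set is defined in the same way, except that $B_k$ is a small neighbourhood of $x$ itself. One first asks for the Hausdorff dimension of such a set. The finer question, modelled on the theorems of Khintchine and Jarn\'ik, asks for a series whose convergence decides its Hausdorff measure.

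For conformal systems the dimension theory goes back to Hill and Velani \cite{HV}, and a series test for Hausdorff measure was proved by Allen and B\'ar\'any \cite{AB} under the open set condition. See \cite{HHL} for a recent survey.

For affine systems it is customary to fix the linear parts and choose the translations at random, as in Falconer \cite{Fal} and Solomyak \cite{Sol}. In this setting Koivusalo and Ram\'irez \cite{KR} computed the dimension of cylindrical shrinking target sets when the singular value function is multiplicative up to a constant. B\'ar\'any and Troscheit \cite{BT} allowed arbitrary sequences of cylinders and required multiplicativity only after inserting a buffer word of fixed length. They also considered recurrence at rates $\beta<1$. Mohammadpour and Park \cite{MP} verified their hypothesis for further planar systems. Koivusalo, Liao, Morris and Rams \cite{KLMR} obtained the dimension for completely reducible systems, with path-dependent target lengths and a centre that is typical for an ergodic measure. These theorems leave open the Hausdorff measure at the critical exponent. For related results on Lebesgue measure, with geometric targets, see Baker and Koivusalo \cite{BK}.

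Our first result replaces the dimension formula of \cite{BT} by a series test for Hausdorff measure. It applies to every sequence of cylinders, under a hypothesis on the matrices that covers those of \cite{KR,BT,MP,KLMR}. Some hypothesis is necessary: we construct a planar example where the measure is zero for a positive measure set of translations and infinite for another.

Our second result gives the dimension of the recurrence sets of \cite{BT} for all rates $\beta\in[0,\infty]$. The answer involves a one-parameter family of pressure equations. For $\beta<1$ the equation in \cite[Theorem~2.4]{BT} is one member of the family, but not always the relevant one, so that theorem needs to be corrected.

\section{Results}

\subsection{Self-affine sets and symbolic space}
Throughout, $N\ge2$ and $\bA=(A_1,\dots,A_N)$ is a tuple in $\GL_d(\R)$ with
\[
\gamma:=\max_i\|A_i\|<1/2 .
\]
Put $\underline\gamma=\min_i\|A_i^{-1}\|^{-1}$. We write $\Sigma_n$, $\Sigma_*$ and $\Sigma$ for the words over $\{1,\dots,N\}$ of length $n$, of finite (possibly zero) length, and of infinite length. As usual $\sigma$ is the shift, $[u]$ is a cylinder, $x|_n$ is a prefix, $x\wedge y$ is the longest common prefix, and $A_u=A_{u_1}\cdots A_{u_n}$. For $\bt=(t_1,\dots,t_N)\in\R^{dN}$ the attractor $\Lambda_\bt$ of the maps $z\mapsto A_iz+t_i$ is the image of $\Sigma$ under
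\[
\pi_\bt(x)=\sum_{n\ge0}A_{x|_n}t_{x_{n+1}} .
\]
``Almost every $\bt$'' refers to Lebesgue measure $\cL_{dN}$.

The singular value function of a $d\times d$ matrix $M$ is
\begin{equation}\label{eq:svf}
\phi^s(M)=\prod_{l\in\cI}\|M^{\wedge l}\|^{e_l},
\end{equation}
where $\cI=\{\lfloor s\rfloor,\lceil s\rceil\}$ and $e_l=1-|s-l|$ if $s\le d$, while $\cI=\{d\}$ and $e_d=s/d$ if $s>d$. We abbreviate $\phi^s(u)=\phi^s(A_u)$. The function $\phi^s$ is submultiplicative, and for $0\le s'<s$
\begin{equation}\label{eq:basic}
\underline\gamma^{s|u|}\phi^s(M)\le\phi^s(MA_u)\le\gamma^{s|u|}\phi^s(M),\qquad
\underline\gamma^{(s-s')|u|}\le\frac{\phi^s(u)}{\phi^{s'}(u)}\le\gamma^{(s-s')|u|}.
\end{equation}
For $\xi>0$ let
\[
P(s,\xi)=\lim_{n\to\infty}\frac1n\log\sum_{u\in\Sigma_n}\phi^s(u)^\xi,\qquad P(s)=P(s,1).
\]
This is convex in $\xi$. In $s$ it is continuous and decreases strictly from $\log N$ to $-\infty$.

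The following is assumed in \cite{BT} for every $s>0$.

\begin{condition}\label{c:buffer}
There are $c>0$ and $K\in\N$ such that $\max_{b\in\Sigma_K}\phi^s(ubv)\ge c\,\phi^s(u)\phi^s(v)$ for all $u,v\in\Sigma_*$.
\end{condition}

For shrinking targets we need less. Fix a maximal chain of $\bA$-invariant subspaces and use an orthonormal basis adapted to it. Each $A_i$ is then block upper triangular. Let $D_i$ be its block diagonal part. The tuple $\bD=(D_1,\dots,D_N)$ is \emph{completely reducible}, that is, a direct sum of irreducible tuples. Also $\|D_i\|\le\gamma$ and $\|D_i^{-1}\|\le\underline\gamma^{-1}$.

\begin{condition}\label{c:diag}
There is $C>0$ such that $\phi^s(A_u)\le C\phi^s(D_u)$ for all $u\in\Sigma_*$.
\end{condition}

By Proposition~\ref{p:cond} below, this is weaker than Condition~\ref{c:buffer}.

\subsection{Shrinking targets}
Given any sequence $(\lambda_k)_{k\in\N}$ in $\Sigma_*$, put
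\[
E_k=\sigma^{-k}[\lambda_k],\qquad R=\limsup_{k\to\infty}E_k,\qquad R_\bt=\pi_\bt(R),
\]
and consider the series
\begin{equation}\label{eq:series}
\sum_{k=1}^\infty\sum_{u\in\Sigma_k}\phi^s(u\lambda_k).
\end{equation}

\begin{theorem}\label{t:main}
Let $0<s\le d$ with $P(s)\ne0$, and suppose that Condition~\ref{c:diag} holds at $s$.
\begin{enumerate}
\item[(i)] If \eqref{eq:series} converges, then $\cH^s(R_\bt)=0$ for every $\bt$.
\item[(ii)] If \eqref{eq:series} diverges, then for almost every $\bt$ we have $\cH^s(R_\bt)=\infty$ when $s<d$, and $\cL_d(R_\bt)>0$ when $s=d$.
\end{enumerate}
\end{theorem}

In particular, if Condition~\ref{c:diag} holds for all $s$, then $\dim_HR_\bt=\min\{d,s_0\}$ for almost every $\bt$, where $s_0$ is the exponent of convergence of \eqref{eq:series}. Under the hypothesis of \cite{BT} the series simplifies and the zero of $P$ need not be excluded.

\begin{corollary}\label{cor:main}
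Let $0<s<d$ and suppose that Condition~\ref{c:buffer} holds at $s$. Then for almost every $\bt$,
\[
\cH^s(R_\bt)=\begin{cases}0&\text{if }\sum_ke^{kP(s)}\phi^s(\lambda_k)<\infty,\\[2pt]
\cH^s(\Lambda_\bt)&\text{if }\sum_ke^{kP(s)}\phi^s(\lambda_k)=\infty.\end{cases}
\]
\end{corollary}

Retaining only the exponential growth rate of the terms gives back \cite[Theorem~2.2]{BT}. To see what is gained, let $s<d$ and $P(s)>0$, and choose targets with $e^{kP(s)}\phi^s(\lambda_k)\asymp k^{-a}$. The dimension is almost surely $s$ for every $a$, whereas the measure is infinite for $a\le1$ and zero for $a>1$. The case $s=d$ of Theorem~\ref{t:main} settles the borderline $s_0=d$ for Lebesgue measure whenever $\sum_i|\det A_i|>1$, with no further condition on the matrices.

\subsection{Recurrence sets}
For $\psi\colon\N\to\N$ let $\beta=\liminf_k\psi(k)/k$ and
\[
S=\{x\in\Sigma:\sigma^kx\in[x|_{\psi(k)}]\text{ for infinitely many }k\},\qquad S_\bt=\pi_\bt(S).
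\]
If $\beta<\infty$, write $1+\beta=q+\theta$ with $q\in\N$ and $0\le\theta<1$. For $0<\tau\le1$ let $r(\tau)$ be the unique solution $s$ of
\begin{equation}\label{eq:root}
\theta\,P(s,1+q\tau)+(1-\theta)\,\tau\,P(s,q)=0 .
\end{equation}
Set $r_\beta=\inf_{0<\tau\le1}r(\tau)$, and $r_\infty=0$. For integer $\beta$ this is just the zero of $P(\cdot,1+\beta)$.

\begin{theorem}\label{t:rec}
Suppose that Condition~\ref{c:buffer} holds for every $s>0$. For every $\psi\colon\N\to\N$,
\[
\dim_HS_\bt=\min\{d,r_\beta\}\quad\text{for almost every }\bt,
\]
and the upper bound holds for every $\bt$. If $r_\beta>d$, then $\cL_d(S_\bt)>0$ for almost every $\bt$.
\end{theorem}

For $\beta<1$, \cite[Theorem~2.4]{BT} states that the dimension is $\min\{d,r(1)\}$, where $r(1)$ solves $(1-\beta)P(s)+\beta P(s,2)=0$. This is an upper bound, but it can be strict.

\begin{corollary}\label{cor:rec}
In the setting of Theorem~\ref{t:rec}, suppose that the zero $s_*$ of $P$ is at most $d$ and that $P(s_*,\cdot)$ is not affine on $[1,2]$. If $\beta>0$ is small enough, then $\dim_HS_\bt<\min\{d,r(1)\}$ for every $\bt$.
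\end{corollary}

This applies already to $d=1$, $A_1=1/3$, $A_2=1/4$. The reason is that a word which has to be repeated should contract weakly, and the words favoured by $P(s,2)$ can be too few to carry a set of dimension $s$. In \cite[Section~4.2]{BT} the weight of a repeated block depends on the beginning of the word. The approximating measures there are therefore not consistent, and the asserted monotonicity of their cylinder masses fails.

\subsection{Reducibility of matrices}

\begin{proposition}\label{p:cond}
Condition~\ref{c:diag} holds at $s$ in each of the following cases: $s=d$; the tuple $\bA$ is completely reducible; Condition~\ref{c:buffer} holds at $s$.
\end{proposition}

Thus Theorem~\ref{t:main} covers all irreducible tuples and all diagonal tuples. It does not extend to all triangular ones, whatever series is used in place of \eqref{eq:series}.

\begin{theorem}\label{t:example}
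Let $s=\log3/\log4$ and
\[
A_1=\begin{pmatrix}3/10&0\\0&1/4\end{pmatrix},\quad
A_2=\begin{pmatrix}1/5&0\\0&1/4\end{pmatrix},\quad
A_3=\begin{pmatrix}3/10&1/100\\0&1/4\end{pmatrix}.
\]
Then $P(s)>0$, and there is a sequence $(\lambda_k)$ such that $\cH^s(R_\bt)=0$ for a set of $\bt$ of positive measure, while $\cH^s(R_\bt)=\infty$ for a non-empty open set of $\bt$.
\end{theorem}

Likewise, Condition~\ref{c:buffer} cannot be replaced by irreducibility in Theorem~\ref{t:rec}; see Remark~\ref{r:parity}.

\paragraph{Structure.}
Section~\ref{s:targets} proves Theorem~\ref{t:main} and Corollary~\ref{cor:main}. Section~\ref{s:rec} proves Theorem~\ref{t:rec} and Corollary~\ref{cor:rec}. Section~\ref{s:cond} contains the matrix arguments, including Proposition~\ref{p:cond}, and ends with the proof of Theorem~\ref{t:example}.

\section{Hausdorff measure of shrinking targets}\label{s:targets}

\subsection{The convergence part of Theorem~\ref{t:main}}
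Let $\cH^s_\infty$ denote Hausdorff content. The standard cover of an ellipsoid \cite[proof of Proposition~5.1]{Fal} gives
\begin{equation}\label{eq:cover}
\cH^s_\infty(\pi_\bt[u])\le C_\bt\,\phi^s(u)\qquad(0<s\le d,\ u\in\Sigma_*).
\end{equation}
Content is countably subadditive and has the same null sets as $\cH^s$. So for any sets $F_k\subset\Sigma$,
\begin{equation}\label{eq:HC}
\sum_k\cH^s_\infty(\pi_\bt F_k)<\infty\quad\Longrightarrow\quad\cH^s\big(\pi_\bt(\limsup F_k)\big)=0 .
\end{equation}
Taking $F_k=E_k$ proves Theorem~\ref{t:main}(i).\qed

\subsection{From symbolic energy to Hausdorff measure}
For non-integer $s$ the next lemma is the argument of \cite{Fal,Sol}. For integer $s<d$ that argument loses a logarithmic factor, which we avoid by passing to a projection.

\begin{lemma}\label{l:transfer}
Let $0<s\le d$. Let $\Pi=\Id$ if $s\notin\N$, and let $\Pi$ be an orthogonal projection of rank $s$ if $s\in\N$. Suppose that $\mu$ is a probability measure on a compact set $X\subset\Sigma$ and that, for some $p\in\N$,
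\begin{equation}\label{eq:energy}
\sum_{n\ge0}\sum_{u\in\Sigma_{pn}}\frac{\mu[u]^2}{\phi^s(\Pi A_u)}<\infty .
\end{equation}
Then for almost every $\bt$ we have $\cH^s(\pi_\bt X)=\infty$ if $s<d$, and $\cL_d(\pi_\bt X)>0$ if $s=d$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic} and $\sum_{v\in\Sigma_j}\mu[uv]^2\le\mu[u]^2$, we may assume $p=1$. Note that \eqref{eq:energy} excludes atoms.

Fix a ball $T\subset\R^{dN}$. For $x\ne y$ and $u=x\wedge y$ write $\pi_\bt x-\pi_\bt y=A_uz(\bt)$. If $i\ne j$ are the letters following $u$ in $x$ and $y$, then $z(\bt)=t_i-t_j+\sum_nM_nt_n$, where $\sum_n\|M_n\|\le2\gamma/(1-\gamma)$. One of $M_i,M_j$ has norm at most $\gamma/(1-\gamma)<1$. Integrating first in the corresponding variable, we get for all Borel sets $F\subset\R^d$
\begin{equation}\label{eq:trans}
\cL_{dN}\{\bt\in T:z(\bt)\in F\}\le C\cL_d(F\cap B(0,C)),
\end{equation}
with $C$ independent of $x$ and $y$.

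If $s\notin\N$, then $\int_{B(0,C)}|A_uz|^{-s}dz\lesssim1/\phi^s(u)$ by \cite[Lemma~2.2]{Fal}. By \eqref{eq:energy} and \eqref{eq:trans}, $(\pi_\bt)_*\mu$ has finite $s$-energy for almost every $\bt\in T$. Hence $\cH^s(\pi_\bt X)=\infty$ by \cite[Theorem~8.7]{Mat}.

Now let $s\in\N$ and put
\[
F_\bt(r,\delta)=(\mu\times\mu)\{(x,y):|\Pi(\pi_\bt x-\pi_\bt y)|\le r,\ |\pi_\bt x-\pi_\bt y|\le\delta\},\qquad
J_\bt(\delta)=\liminf_{r\to0}\frac{F_\bt(r,\delta)}{r^s}.
\]
The inequality $|\Pi A_uz|\le r$ confines the component of $z$ orthogonal to $\ker\Pi A_u$ to a set of $s$-volume $\lesssim r^s/\phi^s(\Pi A_u)$. The inequality $|A_uz|\le\delta$ bounds the other component by $\delta\|A_u^{-1}\|$. So \eqref{eq:trans} and Fatou's lemma give
\[
\int_TJ_\bt(\delta)\,d\bt\lesssim\sum_{u\in\Sigma_*}\frac{\mu[u]^2}{\phi^s(\Pi A_u)}\min\{1,\delta\|A_u^{-1}\|\}^{d-s}.
\]
Thus, for almost every $\bt\in T$, the monotone function $J_\bt$ is finite. If $s<d$, dominated convergence also gives $J_\bt(\delta)\to0$ as $\delta\to0$ for almost every $\bt\in T$.

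It remains to show that $J_\bt(\delta)\cH^s(\pi_\bt X)\gtrsim1$. Choose finitely many disjoint compact sets $Y_j\subset\pi_\bt X$ of diameter at most $\delta$ and of total $(\pi_\bt)_*\mu$-measure at least $1/2$. Identify the range of $\Pi$ with $\R^s$ and let $g_j(y)=(\pi_\bt)_*\mu(Y_j\cap\Pi^{-1}B(y,r/2))$. Then
\[
\sum_j\int g_j\gtrsim r^s,\qquad\sum_j\int g_j^2\lesssim r^sF_\bt(r,\delta),
\]
and $g_j$ vanishes outside the $r$-neighbourhood of the compact set $\Pi Y_j$. Applying Cauchy--Schwarz and letting $r\to0$, we obtain $1\lesssim J_\bt(\delta)\sum_j\cL_s(\Pi Y_j)$. Finally $\sum_j\cL_s(\Pi Y_j)\lesssim\cH^s(\pi_\bt X)$.
\end{proof}

\subsection{A measure of finite energy on the limsup set}\label{s:abstract}
Energy methods for the dimension of $\limsup$ sets go back at least to Persson and Reeve \cite{PR}. To work exactly at the critical exponent we average over many hitting times, as in the second moment proof of the Borel--Cantelli lemma.

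In this subsection the alphabet is any finite set. Let $W,\Phi\colon\Sigma_*\to(0,\infty)$ be such that $\Phi(v)\le\kappa^{|v|}$ for some $\kappa<1$ and, for both $F=W$ and $F=\Phi$,
\begin{equation}\label{eq:axioms}
F(uv)\le F(u)\Phi(v),\qquad\max_{b\in\Sigma_K}F(ubv)\ge c\,F(u)\Phi(v)\qquad(u,v\in\Sigma_*).
\end{equation}
Implied constants depend only on these data.

The sums $\sum_{v\in\Sigma_n}\Phi(v)$ are submultiplicative and, up to a constant, supermultiplicative. They are therefore $\asymp e^{n\eta}$ for a number $\eta$, the pressure of $\Phi$. Inserting two buffers gives
\begin{equation}\label{eq:bridge}
\sum_{v\in\Sigma_n}W(uvw)\lesssim W(u)e^{n\eta}\Phi(w),\quad\text{with $\asymp$ if }n\ge2K .
\end{equation}
Take measures giving mass $e^{-n\eta}W(v)$ to $[v]$ for each $v\in\Sigma_n$, and let $\nu$ be a weak limit point as $n\to\infty$. By \eqref{eq:bridge},
\begin{equation}\label{eq:gibbs}
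\nu[u]\asymp e^{-|u|\eta}W(u).
\end{equation}
Define
\[
n_k=k+|\lambda_k|,\qquad a_k=e^{k\eta}\Phi(\lambda_k),\qquad m_k=e^{n_k\eta}\,\nu|_{E_k}.
\]
Then $m_k[u\lambda_k]\asymp W(u\lambda_k)$ for $u\in\Sigma_k$, and \eqref{eq:bridge} yields
\begin{equation}\label{eq:short}
m_k[u]\lesssim a_k\nu[u]\quad\text{if }|u|\le k,\quad\text{with $\asymp$ if }|u|\le k-2K .
\end{equation}

We need two correlation estimates. Suppose that $\eta\ge0$ and $|w|\le k\le l$. If $n_k\le l$, then $[w]\cap E_k$ is a union of cylinders of length $l$, and two applications of \eqref{eq:short} give
\begin{equation}\label{eq:far}
m_l([w]\cap E_k)\lesssim a_l\,\nu([w]\cap E_k)\lesssim e^{-n_k\eta}a_ka_l\,\nu[w].
\end{equation}
If $n_k>l$, let $z=\lambda_k|_{l-k}$ and $E_{k,l}=\sigma^{-k}[z]\supset E_k$. By \eqref{eq:bridge},
\begin{equation}\label{eq:near}
m_l([w]\cap E_{k,l})\lesssim\sum_{v\in\Sigma_{k-|w|}}W(wvz\lambda_l)\lesssim\nu[w]e^{k\eta}\Phi(z)\Phi(\lambda_l)\le\kappa^{l-k}a_l\,\nu[w].
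\end{equation}

Write $\mathcal E_w(\mu)=\sum_{v\in\Sigma_*}\mu[wv]^2/W(wv)$, and omit $w$ when it is empty.

\begin{lemma}\label{l:step}
Suppose that $\eta>0$ and $\sum_ka_k=\infty$. For every $w\in\Sigma_*$ there is a measure $\mu_w$ of total mass $\nu[w]$ whose density with respect to $\nu$ is locally constant and vanishes outside $[w]\cap\bigcup_{k\ge|w|}E_k$, and which satisfies $\mathcal E_w(\mu_w)\lesssim e^{-|w|\eta}\nu[w]$.
\end{lemma}

\begin{proof}
Let $\rho=\max\{\kappa,e^{-\eta}\}<1$. We first note that
\begin{equation}\label{eq:long}
\frac{m_k[u]}{W(u)}\lesssim\begin{cases}\kappa^{n_k-|u|}&\text{if }k\le|u|\le n_k,\\ e^{(n_k-|u|)\eta}&\text{if }|u|\ge n_k.\end{cases}
\end{equation}
In the first case either $m_k[u]=0$, or $u$ is a prefix of $u|_k\lambda_k$ and $m_k[u]\asymp W(u|_k\lambda_k)$, so \eqref{eq:axioms} applies. The second case follows from \eqref{eq:gibbs}.

For $|w|+2K\le k\le l$ and $n\ge|w|$, let $I_n$ be the sum of $m_k[u]m_l[u]/W(u)$ over the words $u\in\Sigma_n$ that begin with $w$.
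\begin{itemize}
\item If $n\le l$, then \eqref{eq:gibbs} and \eqref{eq:short} give $I_n\lesssim e^{-n\eta}a_l\,m_k[w]\lesssim e^{-n\eta}a_ka_l\,\nu[w]$.
\item If $n>l\ge n_k$, only cylinders contained in $E_k$ contribute. By \eqref{eq:long} and \eqref{eq:far}, again $I_n\lesssim e^{-n\eta}a_ka_l\,\nu[w]$.
\item If $n>l$ and $n_k>l$, only cylinders contained in $E_{k,l}$ contribute. By \eqref{eq:long} and \eqref{eq:near}, $I_n\lesssim\rho^{|n-n_k|}\kappa^{l-k}a_l\,\nu[w]$.
\end{itemize}
Consequently
\begin{equation}\label{eq:mutual}
\sum_{n\ge|w|}I_n\lesssim\big(e^{-|w|\eta}a_ka_l+\kappa^{l-k}a_l\big)\nu[w].
\end{equation}
Choose a finite set $\mathcal K$ of integers $k\ge|w|+2K$ with $a:=\sum_{k\in\mathcal K}a_k\ge e^{|w|\eta}$. Let $\mu_w$ be the multiple of $\sum_{k\in\mathcal K}m_k|_{[w]}$ with total mass $\nu[w]$. By \eqref{eq:short} the multiplier is $\asymp1/a$. Summing \eqref{eq:mutual} over $k\le l$ in $\mathcal K$ gives
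\[
\mathcal E_w(\mu_w)\lesssim(e^{-|w|\eta}+1/a)\,\nu[w]\le2e^{-|w|\eta}\nu[w].\qedhere
\]
\end{proof}

\begin{proposition}\label{p:measure}
If $\eta>0$ and $\sum_ka_k=\infty$, then some compact subset of $R$ carries a probability measure $\mu$ with $\mathcal E(\mu)<\infty$.
\end{proposition}

\begin{proof}
We construct probability measures $\mu^{(j)}=g_j\nu$ with $g_j$ locally constant. Let $g_0$ be constant. Then $\mathcal E(\mu^{(0)})<\infty$ by \eqref{eq:gibbs}. Given $g_j$, take $n\ge j$ so large that $g_j$ has a constant value $g_j(w)$ on $[w]$ for each $w\in\Sigma_n$, and set
\[
\mu^{(j+1)}=\sum_{w\in\Sigma_n}g_j(w)\mu_w .
\]
Cylinders of length at most $n$ keep their mass. Hence
\[
\mathcal E(\mu^{(j+1)})\le\mathcal E(\mu^{(j)})+C\|g_j\|_\infty^2e^{-n\eta},
\]
and we take $n$ so large that the last term is at most $2^{-j}$. The compact sets $X_j=\{g_j>0\}$ decrease, and $X_{j+1}\subset\bigcup_{k\ge j}E_k$. Any weak limit point $\mu$ of $(\mu^{(j)})$ is carried by $\bigcap_jX_j\subset R$, and $\mathcal E(\mu)<\infty$ by Fatou's lemma.
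\end{proof}

\subsection{The divergence part of Theorem~\ref{t:main}}
The following decomposition is proved in Section~\ref{s:decomp}.

\begin{proposition}\label{p:decomp}
Let $0<s\le d$. There are $c>0$, positive integers $p\mid K$, and non-negative functions $\Phi_1,\dots,\Phi_J$ on the $d\times d$ matrices such that, for all $j$, all matrices $M$ and all words $v$ of length divisible by $p$:
\begin{enumerate}
\item[(a)] $c\,\phi^s(M)\le\max_i\Phi_i(M)\le\phi^s(M)$ and $\Phi_j(\Id)=1$;
\item[(b)] $\underline\gamma^{s|v|}\Phi_j(M)\le\Phi_j(MD_v)\le\Phi_j(M)\Phi_j(D_v)$;
\item[(c)] $\max_{b\in\Sigma_K}\Phi_j(MD_bD_v)\ge c\,\Phi_j(M)\Phi_j(D_v)$;
\item[(d)] if $s\in\N$, then $\Phi_j(\Pi)>0$ for some coordinate projection $\Pi$ of rank $s$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Since \eqref{eq:series} diverges and $P(s)\ne0$, we have $P(s)>0$.

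We first pass to the alphabet $\Sigma_p$. Split \eqref{eq:series} according to the residue $i$ of $k$ modulo $p$ and the last $i$ letters of $u$. For some $0\le i<p$ and $z\in\Sigma_i$, the series $\sum_k\sum_{u\in\Sigma_{pk}}\phi^s(uz\lambda_{pk+i})$ diverges. Extend $z\lambda_{pk+i}$ by fewer than $p$ letters to a word $\lambda'_k$ of length divisible by $p$. Then $\sum_k\sum_{u\in\Sigma_{pk}}\phi^s(u\lambda'_k)=\infty$ by \eqref{eq:basic}, and $\limsup_k\sigma^{-pk}[\lambda_k']\subset R$.

Let $\eta_j$ be the pressure of $v\mapsto\Phi_j(D_v)$ over the alphabet $\Sigma_p$. We claim that for some $j$,
\begin{equation}\label{eq:component}
\eta_j>0\quad\text{and}\quad\sum_ke^{k\eta_j}\Phi_j(D_{\lambda'_k})=\infty .
\end{equation}
By Condition~\ref{c:diag}, (a) and (b), the series in \eqref{eq:component} diverges for some $j$. If $\eta_j\le0$ for this $j$, then $\sum_k\gamma^{s|\lambda'_k|}=\infty$, so $\liminf_k|\lambda'_k|/k=0$. In that case take instead any $j$ with $\eta_j>0$; one exists because $\max_j\eta_j\ge pP(s)$. The terms of its series are at least $e^{k\eta_j}\underline\gamma^{s|\lambda'_k|}$, hence unbounded. This proves the claim.

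Let $\Pi=\Id$ if $s\notin\N$, and take $\Pi$ from (d) otherwise. The functions $\Phi(v)=\Phi_j(D_v)$ and $W(u)=\Phi_j(\Pi D_u)$ satisfy the assumptions of Section~\ref{s:abstract} over the alphabet $\Sigma_p$. Since $\Pi D_u$ is the block diagonal part of $\Pi A_u$, Lemma~\ref{l:block} below gives $W(u)\le\phi^s(\Pi A_u)$. So Proposition~\ref{p:measure} provides a measure on a compact subset of $R$ satisfying \eqref{eq:energy}, and Lemma~\ref{l:transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Use Section~\ref{s:abstract} with $W=\Phi=\phi^s$, so that $\eta=P(s)$. By \eqref{eq:bridge}, the series \eqref{eq:series} converges if and only if $\sum_ka_k$ does. In view of Theorem~\ref{t:main}, Proposition~\ref{p:cond} and \eqref{eq:HC}, only the case $P(s)=0$, $\sum_ka_k=\infty$ remains. Then $m_k=\nu|_{E_k}$. For $|w|+2K\le k\le l$, estimates \eqref{eq:short}--\eqref{eq:near} give
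\[
\nu([w]\cap E_k)\asymp a_k\nu[w],\qquad\nu([w]\cap E_k\cap E_l)\lesssim(a_ka_l+\kappa^{l-k}a_l)\nu[w].
\]
By the second moment form of the Borel--Cantelli lemma, $\nu([w]\cap R)\gtrsim\nu[w]$ for all $w$. Martingale convergence then gives $\nu(\Sigma\setminus R)=0$. By \eqref{eq:cover} and \eqref{eq:gibbs}, $\cH^s(\Lambda_\bt\setminus R_\bt)=0$ for every $\bt$.
\end{proof}

\section{Pointwise recurrent sets}\label{s:rec}

\subsection{Upper bound for Theorem~\ref{t:rec}}
Let $\beta<\infty$, $0<\tau\le1$ and $r(\tau)<s\le d$. Put $F_k=\{x:\sigma^kx\in[x|_{\psi(k)}]\}$. For $x\in F_k$ write $x|_k=uv$ with $|u|=\lfloor\theta k\rfloor$. The word $x|_{k+\psi(k)}$ has period $k$. So $x$ agrees with $(uv)^qu$ in the first $k+\min\{\psi(k),\lfloor\beta k\rfloor\}$ places, that is, in all but the last $o(k)$ places of $(uv)^qu$.

For fixed $u$ we may cover $[u]\cap F_k$ either by the resulting cylinders, one for each $v$, or by $[u]$ itself. Put $Z_k=\sum_{v\in\Sigma_{k-\lfloor\theta k\rfloor}}\phi^s(v)^q$. By \eqref{eq:basic}, \eqref{eq:cover} and the inequality $\min\{a,b\}\le a^{1-\tau}b^\tau$,
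\begin{align*}
\cH^s_\infty(\pi_\bt F_k)&\le e^{o(k)}\sum_{u\in\Sigma_{\lfloor\theta k\rfloor}}\min\{\phi^s(u),\ \phi^s(u)^{q+1}Z_k\}
\le e^{o(k)}Z_k^\tau\sum_{u\in\Sigma_{\lfloor\theta k\rfloor}}\phi^s(u)^{1+q\tau}\\
&=\exp\Big(k\big(\theta P(s,1+q\tau)+(1-\theta)\tau P(s,q)\big)+o(k)\Big).
\end{align*}
This is summable, so $\cH^s(S_\bt)=0$ by \eqref{eq:HC}. Hence $\dim_HS_\bt\le\min\{d,r_\beta\}$ for every $\bt$.

If $\beta=\infty$, then for each $n\in\N$ the set $S$ is contained in the recurrence set of $k\mapsto nk$. Since $P(s,n+1)\le\log N+(n+1)s\log\gamma$, we have $r_n\to0$, and so $\dim_HS_\bt=0$.\qed

\begin{proof}[Proof of Corollary~\ref{cor:rec}]
For $0<\beta<1$ we have $q=1$, $\theta=\beta$ and $r(1)<s_*\le d$, and $r(1)\to s_*$ as $\beta\to0$. The convex function $P(s_*,\cdot)$ vanishes at $1$ and is not affine on $[1,2]$, so $P(s_*,3/2)<P(s_*,2)/2$. For small $\beta$ the same inequality holds at $s=r(1)$. At this $s$,
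\[
\beta P(s,3/2)+\tfrac12(1-\beta)P(s)<\tfrac12\big(\beta P(s,2)+(1-\beta)P(s)\big)=0 .
\]
Thus $r_\beta\le r(1/2)<r(1)$.
\end{proof}

\subsection{Buffers that can be repeated}
The obstacle to $\beta\ge1$ noted in \cite{BT} is that a buffer must fit into a word containing copies of itself. The next lemma removes it. The use of limit matrices of minimal rank is familiar from the theory of linear semigroups, see for instance \cite{AMS}.

\begin{lemma}\label{l:power}
Suppose that Condition~\ref{c:buffer} holds at $s$, and let $n\in\N$. There are $c'>0$ and $K'\in\N$ such that for every $w\in\Sigma_*$ some $b\in\Sigma_{K'}$ satisfies $\phi^s((wb)^n)\ge c'\phi^s(w)^n$.
\end{lemma}

\begin{proof}
With $\cI$ and $e_l$ as in \eqref{eq:svf}, consider tuples $X=(X_l)_{l\in\cI}$ of endomorphisms of the spaces $\wedge^l\R^d$, multiplied coordinatewise. Put $\phi(X)=\prod_l\|X_l\|^{e_l}$. If $\phi(X)>0$, let $\widehat X=(X_l/\|X_l\|)_l$. Identify $A_w$ with $(A_w^{\wedge l})_l$ and let $\mathcal T$ be the closure of $\{\widehat{A_w}:w\in\Sigma_*\}$, a compact set. By Condition~\ref{c:buffer} and continuity, for all $X,Y\in\mathcal T$ there is $b\in\Sigma_K$ with $\phi(XA_bY)>0$. The normalisation of $XA_bY$ then lies in $\mathcal T$.

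Choose $E\in\mathcal T$ minimising $\sum_l\operatorname{rank}E_l$. Given $X\in\mathcal T$, two applications of the preceding observation give $b,b'\in\Sigma_K$ with $\phi(EA_bXA_{b'}E)>0$. By minimality, the $l$th coordinate of this product has the same rank as $E_l$, for each $l$. Hence $(EA_bXA_{b'})_l$ maps the image of $E_l$ onto itself and is not nilpotent. Therefore $(XA_{b'}EA_b)_l$ is not nilpotent either.

It follows that the continuous function
\[
(X,Y)\mapsto\max_{b,b'\in\Sigma_K}\phi\big((XA_{b'}YA_b)^n\big)
\]
is positive on $\mathcal T\times\{E\}$. By compactness it is bounded away from zero on $\mathcal T\times\{\widehat{A_z}\}$ for some word $z$. Fix $z$ and take $X=\widehat{A_w}$. By homogeneity, one of the buffers $b'zb$, which have length $K'=2K+|z|$, has the required property.
\end{proof}

\subsection{Lower bound for Theorem~\ref{t:rec}}
The remaining assertions of Theorem~\ref{t:rec} follow from Lemma~\ref{l:transfer} with $\Pi=\Id$ and the next proposition. We apply them with non-integer exponents increasing to $\min\{d,r_\beta\}$, and with exponent $d$ if $r_\beta>d$.

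\begin{proposition}\label{p:rec}
Suppose that Condition~\ref{c:buffer} holds for every $s>0$, and let $0<s'<r_\beta$. Then some compact subset of $S$ carries a probability measure $\mu'$ with $\sum_{u\in\Sigma_*}\mu'[u]^2/\phi^{s'}(u)<\infty$.
\end{proposition}

\begin{proof}
Fix $s\in(s',r_\beta)$, write $\phi=\phi^s$, and let $m$ be a large integer. As in \cite{BT}, we join blocks of length $m$ by buffers. We use one distribution for the blocks that will occur $q+1$ times and another for those that will occur $q$ times.

\emph{The two distributions.}
Let $P_m(\xi)=\frac1m\log\sum_{u\in\Sigma_m}\phi(u)^\xi$. By subadditivity $P_m(\xi)\ge P(s,\xi)$. Put $f(\tau)=P_m(1+q\tau)/\tau$. Since $s<r_\beta$,
\begin{equation}\label{eq:positive}
\theta f(\tau)+(1-\theta)P_m(q)>0\qquad(0<\tau\le1).
\end{equation}
As $P_m$ is decreasing, the case $\tau=1$ gives $P_m(1)\ge P_m(q)>0$. So $f(\tau)\to\infty$ as $\tau\to0$, and we may fix $\tau\in(0,1]$ minimising $f$. Put $\xi_1=1+q\tau$ and $\xi_2=q$. Let $\bp_i$ be the probability vector on $\Sigma_m$ proportional to $\phi^{\xi_i}$, and set
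\[
h_i=-\frac1m\sum_u\bp_i(u)\log\bp_i(u),\qquad\chi_i=-\frac1m\sum_u\bp_i(u)\log\phi(u).
\]
These numbers are non-negative and bounded independently of $m$. We have $\chi_i=-P_m'(\xi_i)$ and $h_i-\xi_i\chi_i=P_m(\xi_i)$, and so
\[
f'(\tau)=-\frac{h_1-\chi_1}{\tau^2},\qquad f(\tau)=\frac{h_1-\chi_1}{\tau}-q\chi_1 .
\]
By minimality $h_1\ge\chi_1$, with equality unless $\tau=1$. In either case $f(\tau)=h_1-(q+1)\chi_1$. Together with $P_m(q)>0$ and \eqref{eq:positive} this gives
\begin{equation}\label{eq:drift}
h_1\ge\chi_1,\qquad h_2\ge\chi_2,\qquad\theta h_1+(1-\theta)h_2\ge(q+1)\theta\chi_1+q(1-\theta)\chi_2 .
\end{equation}

\emph{A random recurrent word.}
Take $K'$ from Lemma~\ref{l:power} with $n=q+1$. Choose $k_j\to\infty$ with $\psi(k_j)/k_j\to\beta$, and put $n_j=k_j+\psi(k_j)$ and $n_0=0$. Passing to a subsequence, assume that $n_{j-1}\le k_j-K'$ and $n_{j-1}=o(k_j)$.

To \emph{add a block of type $i$} to a word $w$, draw $u$ from $\bp_i$, independently of earlier draws, and form $wbu$. Here $b$ is the first word in $\Sigma_K$ with $\phi(wbu)\ge c\,\phi(w)\phi(u)$.

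Stage $j$ starts from a word of length $n_{j-1}$. Add as many blocks as possible without exceeding length $k_j-K'$, using type $1$ while the current length is less than $\theta k_j$ and type $2$ afterwards. Pad with the letter $1$ to get a word $w$ of length $k_j-K'$. Let $b\in\Sigma_{K'}$ be the first word provided by Lemma~\ref{l:power}, and continue $wb$ periodically up to length $n_j$. This ends the stage.

The resulting infinite word $x$ lies in $S$. Let $\mu$ be its law. Let $H(n)$ be the sum of $-\log\bp_i(u)$ over the drawn blocks contained in $x|_n$, not counting periodic copies. The positions and types of these blocks are deterministic, so $\mu[x|_n]\le e^{-H(n)}$. Put
\[
\Delta(n)=-H(n)-\log\phi(x|_n).
\]

\emph{Estimating $\Delta$.}
Below, $\varepsilon(n)$ denotes any quantity which is almost surely $O(n/m)+o(n)$ as $n\to\infty$, where the constant in $O$ is deterministic and independent of $m$. For $n_{j-1}\le n\le k_j$ let $\ell_1$ and $\ell_2$ be the lengths of the parts of $(n_{j-1},n]$ to the left and to the right of $\theta k_j$. Apply the strong law of large numbers to the sequence of all blocks of type $i$. It shows that the sums of $-\log\bp_i$ and of $-\log\phi$ over the blocks of type $i$ drawn in $(n_{j-1},n]$ are $\ell_ih_i+\varepsilon(n)$ and $\ell_i\chi_i+\varepsilon(n)$. There are at most $n/m$ buffers in this range. So the choice of the buffers and \eqref{eq:drift} give
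\begin{equation}\label{eq:free}
\Delta(n)\le\Delta(n_{j-1})+\sum_{i=1}^2\ell_i(\chi_i-h_i)+\varepsilon(n)\le\Delta(n_{j-1})+\varepsilon(n)\qquad(n_{j-1}\le n\le k_j).
\end{equation}
Now let $k=k_j$ and write $x|_k=wb=uv$ with $|u|=\lfloor\theta k\rfloor$. Since $n_{j-1}=o(k)$, the same estimates and submultiplicativity give
\begin{align*}
H(k)&\ge k(\theta h_1+(1-\theta)h_2)+\varepsilon(k),\\
\log\phi(w)&\ge-k(\theta\chi_1+(1-\theta)\chi_2)+\varepsilon(k),\\
\log\phi(v)&\le-k(1-\theta)\chi_2+\varepsilon(k).
\end{align*}
By the choice of $b$,
\[
\phi((uv)^qu)\ge\frac{\phi((uv)^{q+1})}{\phi(v)}\ge\frac{c'\phi(w)^{q+1}}{\phi(v)} .
\]
The words $x|_{n_j}$ and $(uv)^qu$ are prefixes of the same periodic word, and their lengths differ by $o(k)$. Hence
\[
\log\phi(x|_{n_j})\ge-k\big((q+1)\theta\chi_1+q(1-\theta)\chi_2\big)+\varepsilon(k),
\]
and \eqref{eq:drift} yields $\Delta(n_j)\le\varepsilon(k_j)$. Also $\Delta(n)\le\Delta(n_j)$ for $k_j\le n\le n_j$, because $H$ is constant there. Together with \eqref{eq:free}, this shows that almost surely $\limsup_n\Delta(n)/n<C_1/m$, with $C_1$ independent of $m$.

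Choose $m$ with $e^{C_1/m}\gamma^{s-s'}<1$. There are $C_2$ and a compact set $X\subset S$ with $\mu(X)>0$ such that $\mu[x|_n]\le C_2e^{C_1n/m}\phi^s(x|_n)$ for all $x\in X$ and all $n$. For $\mu'=\mu|_X/\mu(X)$, \eqref{eq:basic} gives
\[
\sum_{u\in\Sigma_n}\frac{\mu'[u]^2}{\phi^{s'}(u)}\lesssim\big(e^{C_1/m}\gamma^{s-s'}\big)^n,
\]
which is summable.
\end{proof}

\begin{remark}\label{r:parity}
Without Condition~\ref{c:buffer} the dimension need not be determined by $\beta$. Take the irreducible pair $A_1=\left(\begin{smallmatrix}0&1/3\\1/4&0\end{smallmatrix}\right)$, $A_2=A_1^\top$. Let $\psi(k)=k$ for odd $k$ and $\psi(k)=k^2$ for even $k$. Since $A_{ww}=12^{-|w|}\Id$ when $|w|$ is odd, \eqref{eq:cover} and \eqref{eq:HC} give $\dim_HS_\bt\le\log2/\log12$.

Now exchange the parities, which leaves $\beta=1$. The products $A_iA_j$ are diagonal with first entries $1/12,1/9,1/16,1/12$. Apply Proposition~\ref{p:rec} to this scalar tuple and the function $k\mapsto k$, and then Lemma~\ref{l:transfer} to $\bA$ with $p=2$. It follows that, for almost every $\bt$, the dimension is at least the root of $9^{-s}+16^{-s}=1$. This root is strictly larger than $\log2/\log12$.
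\end{remark}

\section{Justification of Condition~\ref{c:diag}}\label{s:cond}

\subsection{Block diagonal parts}
Let $T_z$ be multiplication by $z^j$ on the $j$th block of coordinates. If $M$ is block upper triangular, then $M(z)=T_z^{-1}MT_z$ is a polynomial in $z$ whose constant term $M(0)$ is the block diagonal part of $M$.

\begin{lemma}\label{l:block}
If $M$ is block upper triangular, then $\phi^s(M(0))\le\phi^s(M)$.
\end{lemma}
\begin{proof}
The matrix $M(0)^{\wedge l}$ is the mean of $M(z)^{\wedge l}$ over the circle $|z|=1$, on which $T_z$ is unitary. So $\|M(0)^{\wedge l}\|\le\|M^{\wedge l}\|$ for each $l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cond}]
The case $s=d$ holds because $\det A_u=\det D_u$. If $\bA$ is completely reducible, it is simultaneously conjugate to $\bD$. Finally, assume Condition~\ref{c:buffer} and fix $u$. For every $n$ we can choose $b_1,\dots,b_n\in\Sigma_K$ successively so that, for all $z>0$,
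\[
c^n\phi^s(u)^{n+1}\le\phi^s(ub_1ub_2\cdots ub_nu)\le\phi^s(T_z)\phi^s(T_z^{-1})\max_{b\in\Sigma_K}\phi^s(A_{ub}(z))^n .
\]
Take $n$th roots, let $n\to\infty$, and then let $z\to0$. This gives $c\,\phi^s(A_u)\le\max_b\phi^s(D_{ub})\le\phi^s(D_u)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:decomp}}\label{s:decomp}
Potentials built from finite orbits of subspaces are due to Bochi and Morris \cite{BM}. Buffers of fixed length for such potentials were studied by Morris \cite{Mor}, and a stabilisation of dimensions like the one below appears in \cite{MP}. We give a full proof because we need an arbitrary left factor $M$. The facts about algebraic groups that we use can be found in \cite{Bor}.

Let $\Gamma$ be the group generated by $\bD$, let $G$ be its Zariski closure in $\GL_d(\CC)$, and let $G^\circ$ be the identity component of $G$. As $\bD$ is completely reducible, $G^\circ$ is reductive. Hence each $\wedge^l\CC^d$ is a direct sum of irreducible $G^\circ$-modules. Moreover $G^\circ$ is the product of its centre and the connected group $L=[G^\circ,G^\circ]$. By Schur's lemma, irreducible $G^\circ$-modules are therefore irreducible under $L$.

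\begin{claim}
Fix $n_0\in\N$. For all large $K$, every polynomial of degree at most $n_0$ in the matrix entries which vanishes on $\{D_b:b\in\Sigma_K\}$ also vanishes on $\bigcup_{b\in\Sigma_K}D_bL$.
\end{claim}

\begin{proof}
Let $V_n$ be the space of polynomials of degree at most $n_0$ vanishing on $\{D_b:b\in\Sigma_n\}$. Let $G$ act on the polynomials of degree at most $n_0$ by $(\varrho_gQ)(X)=Q(Xg)$. Then $\varrho_{D_i}V_{n+1}\subset V_n$. So $\dim V_n$ is eventually constant, and from then on $\varrho_{D_i}V_{n+1}=V_n$ for all $i$.

Each $g\in[\Gamma,\Gamma]$ is a product of matrices $D_i^{\pm1}$ whose exponents sum to zero. Therefore $\varrho_gV_n=V_n$ for all large $n$. Finitely many of these operators $\varrho_g$ span all the others, so for large $K$ the space $V_K$ is invariant under $[\Gamma,\Gamma]$. It is then invariant under the Zariski closure of $[\Gamma,\Gamma]$, which contains $L$.
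\end{proof}

The sets $F_n=\{D_uG^\circ:u\in\Sigma_n\}$ are the powers of $F_1$ in the finite semigroup of subsets of $G/G^\circ$. So some $F_p$ is idempotent. It is then a subgroup, and $F_{np}=F_p$ for all $n\ge1$. This group acts on the tuples $U=(U_l)_{l\in\cI}$ of irreducible $G^\circ$-submodules $U_l\subset\wedge^l\CC^d$. For an orbit $\cO$ define, using the standard Hermitian norms,
\[
\Phi_\cO(M)=\max_{U\in\cO}\prod_{l\in\cI}\big\|M^{\wedge l}|_{U_l}\big\|^{e_l}.
\]
Fix a decomposition of each $\wedge^l\CC^d$ into irreducible summands, and let $\Phi_1,\dots,\Phi_J$ correspond to the orbits of the tuples of summands.

Property (a) is immediate. Property (b) holds because $D_v$ permutes each orbit when $p$ divides $|v|$. For (d), note that the operators $\Pi^{\wedge s}$ sum to the identity as $\Pi$ runs over the coordinate projections of rank $s$.

We turn to (c). For each component of $G$ fix a polynomial which has no zero on that component and vanishes on all the others. The indicator function of the component, multiplied by a power of the determinant, will do. Let $n_0$ be $2d$ plus the largest degree of these polynomials, and let $K$ be a multiple of $p$ as in the Claim.

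Let $U,U'\in\cO$, and let $x_l\in U_l$ and $x'_l\in U'_l$ be unit vectors. Since $F_K=F_p$, there is $b_0\in\Sigma_K$ with $D_{b_0}U=U'$. Let $Q_0$ be the polynomial fixed for the component $D_{b_0}G^\circ$ and put
\[
Q(X)=Q_0(X)\prod_{l\in\cI}\langle X^{\wedge l}x_l,x_l'\rangle .
\]
Each $U_l$ is irreducible under $L$, so no factor vanishes identically on the irreducible variety $D_{b_0}L$. Hence neither does $Q$. By the Claim, $Q(D_b)\ne0$ for some $b\in\Sigma_K$. For this $b$ we have $D_bU=U'$, and all the inner products are non-zero. By compactness there is $c>0$ such that $b$ can always be chosen with
\begin{equation}\label{eq:angle}
D_bU=U'\quad\text{and}\quad\prod_{l\in\cI}|\langle D_b^{\wedge l}x_l,x'_l\rangle|^{e_l}\ge c .
\end{equation}

Given $M$ and $v$, choose $U'\in\cO$ attaining $\Phi_\cO(M)$ and unit vectors $x_l'\in U'_l$ at which $M^{\wedge l}|_{U'_l}$ attains its norm. Then $\|M^{\wedge l}y\|\ge\|M^{\wedge l}|_{U_l'}\|\,|\langle y,x_l'\rangle|$ for all $y\in U_l'$. Choose also $U''\in\cO$ and unit vectors $y_l\in U''_l$ with $\prod_l\|D_v^{\wedge l}y_l\|^{e_l}=\Phi_\cO(D_v)$. Apply \eqref{eq:angle} with $U=D_vU''$ and with $x_l$ the normalisation of $D_v^{\wedge l}y_l$. We obtain
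\[
\Phi_\cO(MD_bD_v)\ge\prod_{l\in\cI}\|(MD_bD_v)^{\wedge l}y_l\|^{e_l}\ge c\,\Phi_\cO(M)\Phi_\cO(D_v),
\]
which is (c).\qed

\subsection{Proof of Theorem~\ref{t:example}}
Write $\alpha_u$ for the upper left entry of $A_u$, and let $Z=\alpha_1^s+\alpha_2^s+\alpha_3^s$. Since $\alpha_1\alpha_2\alpha_3>4^{-3}$ and $4^s=3$, the inequality of arithmetic and geometric means gives $Z>1$. Expanding the upper right entry of $A_u$ as a sum of $|u|$ products and using $s<1$, we find
\begin{equation}\label{eq:Z}
Z^k\le\sum_{u\in\Sigma_k}\|A_u\|^s\le(k+2)Z^k .
\end{equation}
In particular $P(s)=\log Z>0$.

Let $w_m$ be the word consisting of $m$ letters $1$, one letter $3$, and $m$ letters $2$, in this order. Then
\begin{equation}\label{eq:wm}
A_{w_m}=L_m\left(\begin{pmatrix}0&1\\0&0\end{pmatrix}+O\big((5/6)^m\big)\right),\qquad L_m=\frac1{100}\Big(\frac3{40}\Big)^m,
\end{equation}
and the upper right entry is exactly $L_m$. Let $k(m)=O(m)$ be the least integer with $Z^{k(m)}L_m^s\ge1$, and put $F_{m,j}=\sigma^{-k(m)-j}[w_m]$.

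\emph{The targets, and translations giving measure zero.}
Peres, Simon and Solomyak \cite{PSS} proved that, for almost every $a\in[3,6]$, the set $\{\sum_{n\ge0}c_n4^{-n}:c_n\in\{0,1,a\}\}$ has zero $\cH^s$-measure. Hence there is a bounded set $T_0\subset\R^6$ of positive measure such that, for $\bt\in T_0$, the projection of $\Lambda_\bt$ to the second axis is $\cH^s$-null.

Fix $\bt\in T_0$ and $\delta>0$. Cover this projection by intervals $J_1,\dots,J_n$ with $\sum_i|J_i|^s<\delta$. By \eqref{eq:wm}, the image of $\Lambda_\bt\cap(\R\times J_i)$ under $A_{uw_m}$ has diameter at most $L_m(\alpha_u|J_i|+C(5/6)^m\|A_u\|)$. So \eqref{eq:Z} gives
\[
\cH^s_\infty(\pi_\bt F_{m,j})\le Z^{j+1}\big(\delta+C^sn\,(k(m)+j+2)(5/6)^{ms}\big).
\]
Thus for fixed $j$ and $\bt\in T_0$ the left side tends to $0$ as $m\to\infty$. It is upper semicontinuous in $\bt$, hence measurable. We can therefore choose $m_j$ so that $k_j=k(m_j)+j$ is strictly increasing and $\cH^s_\infty(\pi_\bt F_{m_j,j})\le2^{-j}$ for all $\bt\in T_0$ outside a set of measure at most $2^{-j}$.

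Put $\lambda_{k_j}=w_{m_j}$, and let $\lambda_k$ be any word of length $k^2$ for all other $k$. By the Borel--Cantelli lemma, \eqref{eq:cover} and \eqref{eq:HC}, we have $\cH^s(R_\bt)=0$ for almost every $\bt\in T_0$.

\emph{A measure on $R$.}
We generate a random word $x$, with law $\mu$, in rounds $n=0,1,\dots$. Round $n$ starts from a word $w$ with $\mu[w]\le2^{-n}\alpha_w^s$; round $0$ starts from the empty word. Let $j=|w|+1$, so that $k_j>|w|$.

First draw letters independently with probabilities $\alpha_i^s/Z$ until the word $u$ obtained has length $k_j$. Then
\[
\mu[u]\le2^{-n}\alpha_u^sZ^{|w|-k_j}\le2^{-n}(\alpha_uL_{m_j})^s .
\]
Next append $w_{m_j}$. The upper right entry of $A_{uw_{m_j}}$ is at least $\alpha_uL_{m_j}$. Finally draw letters uniformly until the current word $w'$ satisfies $\mu[w']\le2^{-n-1}\alpha_{w'}^s$. This happens almost surely, by the law of large numbers and $\alpha_1\alpha_2\alpha_3>4^{-3}$. Each uniform letter divides the mass by $3=4^s$ and the upper right entry by at most $4$.

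Since norms decrease along a word, every prefix $v$ produced in round $n$ satisfies $\mu[v]\le2^{-n}\|A_v\|^s$. Hence, almost surely,
\begin{equation}\label{eq:small}
x\in R\quad\text{and}\quad\mu[x|_k]=o(\|A_{x|_k}\|^s)\text{ as }k\to\infty .
\end{equation}

\emph{Translations giving infinite measure.}
For $t_i=(i-1,i-1)$ the $i$th map sends $[0,3]^2$ into $t_i+[0,0.93]^2\subset[0,3]^2$. So for all $\bt$ near this point, both coordinates of $\pi_\bt x-\pi_\bt y$ exceed $1/20$ whenever $x_1>y_1$. The matrices are non-negative, and therefore
\[
|\pi_\bt x-\pi_\bt y|\ge\|A_{x\wedge y}\|/20\qquad(x\ne y).
\]
It follows that $\pi_\bt^{-1}B(\pi_\bt x,r)\subset[x|_k]$, where $k$ is least with $\|A_{x|_k}\|\le20r$. By \eqref{eq:small}, the measure $(\pi_\bt)_*\mu$ is carried by $R_\bt$ and has upper $s$-density zero almost everywhere. So $\cH^s(R_\bt)=\infty$ by \cite[Theorem~6.9]{Mat}.\qed

\end{document}
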